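\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{invariant}{Invariant}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}

\title{Fully Dynamic Succinct Encoding of Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an unlabeled simple $n$-vertex graph from a fixed proper minor-closed
class, such as the planar graphs, and let $\cH(n)$ be the entropy of the class.
We give two deterministic encodings of $G$ that allow edges and vertices to be
inserted and deleted as long as $G$ stays in the class. Both answer adjacency,
degree and neighborhood queries in constant worst-case time per element output,
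and both are built in $O(n)$ time with $O(n)$ bits. The first uses
$\cH(n)+o(n)$ bits and processes any sequence of minor operations mixed with $k$
insertions in $O(n+k\log n)$ time. It strengthens the encoding of Kammer and
Meintrup [ISAAC 2023], which is restricted to planar graphs, has no insertions,
and needs hashing for adjacency queries and edge deletions. The second omits
contractions. It performs insertions and deletions in $O(1/\varepsilon)$
amortized time with $\cH(n)+\varepsilon n$ bits for every fixed $\varepsilon>0$.
With $\cH(n)+o(n)$ bits its update time can grow arbitrarily slowly, and it is
constant if the word size is $\omega(\log n)$. For minor-closed classes this
answers the question of Blelloch and Farzan [CPM 2010] whether their succinct
encoding has a dynamic counterpart.
\end{abstract}

\section{Introduction}

Adjacency lists spend $\Theta(n\log n)$ bits on a planar graph with $n$ vertices,
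although $O(n)$ bits suffice to describe it up to isomorphism. A \emph{succinct}
encoding matches the entropy $\cH(n)$ of the graph class up to lower-order terms
and still answers queries quickly. We study how to maintain such an encoding while
the graph changes. The changes are the \emph{minor operations} (edge contraction,
edge deletion and vertex deletion) and the insertion of edges and vertices.
Insertions are the harder case. Succinct encodings of planar graphs cut the graph
into small pieces, and insertions can join pieces that were far apart.

\textbf{Related Work.}
Blelloch and Farzan~\cite{BF10}, building on Blandford et al.~\cite{BBK03}, gave a
static succinct encoding of separable graphs with constant-time queries, and asked
whether updates can be supported. Lu~\cite{Lu23} constructs a static succinct
encoding of minor-free graphs in deterministic linear time. For planar graphs,
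a construction with only $O(n)$ bits is known in expected linear
time~\cite{HKM,EKM25}, and depth-first and breadth-first search can be run on
the result~\cite{EKM25,Mei26}.

Holm et al.~\cite{Holm17} contract a planar graph in $O(n)$ total time with
$\Theta(n\log n)$ bits. Their time bound is expected if adjacency queries are
required. The work closest to ours is that of Kammer and Meintrup~\cite{KM23},
who made this approach succinct. They process contractions and vertex deletions in
a planar graph in $O(n)$ total time with $\cH(n)+o(n)$ bits, where $n$ is the
initial number of vertices. With hashing they also obtain edge deletions and
adjacency queries in expected time. They do not support insertions.

Insertions have been studied in other settings. Castelli Aleardi et
al.~\cite{CDS05} maintain succinct triangulations under local updates in
polylogarithmic amortized time. Gagie et al.~\cite{GHS23} maintain a connected
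planar embedding with $m$ edges in $4m+o(m)$ bits, with query time $O(\log n)$ and
update time $O(\log^{1+\varepsilon}n)$. The dynamic graphs of Blandford and
Blelloch~\cite{BB08} are compact as long as a fixed vertex numbering remains good.
Kuszmaul and Kuszmaul~\cite{KK26} come within a factor $1+\varepsilon$ of the
entropy of all labeled graphs with $m$ edges, which is $\Theta(n\log n)$ for
$m=\Theta(n)$.

\textbf{Our result.}
Theorem~\ref{thm:minor} extends the result of Kammer and Meintrup to every proper
minor-closed class. It supports all minor operations and adjacency queries
deterministically, its space follows the current number of vertices, and it allows
insertions at an amortized cost of $O(\log n)$ each. Theorem~\ref{thm:fast} shows
that without contractions this cost can be made almost constant. To our knowledge,
no succinct encoding of planar graphs with constant-time queries and arbitrary
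planarity-preserving insertions was known, even with polylogarithmic update time.

Three questions remain open. For word size $\Theta(\log n)$ we do not obtain
constant update time and redundancy $o(n)$ simultaneously, although either can be
had at an arbitrarily small price in the other. When insertions and contractions
are mixed, constant time is impossible (Proposition~\ref{prop:lower}), but we do
not know whether logarithmic time is necessary. Finally, our proofs do not cover
separable classes that exclude no minor.

Section~\ref{sec:overview} sketches the construction and states the theorems.
Sections~\ref{sec:pre} and~\ref{sec:table} collect tools. Section~\ref{sec:static}
describes a static encoding, and Section~\ref{sec:rebuild}, the core of the paper,
shows how to rebuild it in place. Sections~\ref{sec:minor} and~\ref{sec:fast}
derive the two theorems.

\section{A succinct graph encoding for insertions and minor operations}
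\label{sec:overview}

Fix an infinite minor-closed class $\cC$ of simple graphs that does not contain all
graphs. Let $\cH(n)$ be the binary logarithm of the number of isomorphism types of
$n$-vertex graphs in $\cC$. Hidden constants may depend on $\cC$. The caller
guarantees that $G\in\cC$ after every update. Contractions discard loops and
parallel edges. The \emph{queries} are adjacency, degree, the first or next
neighbor of a vertex, and the first or next vertex of $G$.

Vertices are addressed by $O(\log n)$-bit \emph{labels} chosen by the encoding. As
in~\cite{KM23}, an update may change them. With insertions this is unavoidable,
since the caller could build any of the $n!/2$ labeled paths. We offer two ways to
keep track of vertices. First, every update accepts a constant number of labels
and returns their new values. Second, the caller may \emph{pin} a vertex to an
unused positive integer, its \emph{handle}, and later unpin it. Handles never
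change, and converting between handle and label is a query. Handles in use must be
at most $n/\log^2n$. If two pinned vertices are contracted, the caller chooses
which handle survives.

We write $n_0$ for the initial and $n$ for the current number of vertices. As the
word size $w=\Omega(\log n_0)$ is fixed, we assume $n\le n_0^{O(1)}$. In
logarithms, redundancy terms and the bound on handles, $n$ is to be read as
$\max(n,\sqrt{n_0})$.

We now sketch the construction. As in~\cite{BF10}, the graph is cut into
\emph{pieces} of polylogarithmic size, and these into much smaller \emph{atoms}.
Each atom is stored as an index into a table. The indices form the \emph{payload},
which accounts for the $\cH(n)$ bits. A \emph{skeleton} of $o(n)$ bits records how
the atoms fit together. We only put connected components into a common piece or
atom if they have the same neighborhood. As a result the skeleton is a minor of
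$G$, and so is the graph formed by the pieces. Separators of $G$ can then be found
in these small graphs, and the encoding can be rebuilt without ever decoding more
than a polylogarithmic number of vertices at once.

An inserted edge needs $\Theta(\log n)$ bits until the next rebuild. We therefore
have to rebuild after every $o(n/\log n)$ insertions, and for almost constant
update time a rebuild may take no longer than copying the encoding word by word.
The skeleton is small enough to be recomputed in this time with packed
computations. The payload is not, and we cannot even afford one step per atom. We
keep it in the order of an Euler tour of a spanning forest of the skeleton. An
update changes this order in amortized $O(1)$ places, so the new payload consists
of few long substrings of the old one.

For contractions we use the three-level scheme of Holm et al.~\cite{Holm17} and
Kammer and Meintrup~\cite{KM23} between rebuilds, with deterministic dictionaries
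and an analysis that allows for edge deletions.

\begin{theorem}\label{thm:minor}
There is a deterministic encoding of a graph $G\in\cC$ that uses $\cH(n)+o(n)$
bits at all times and answers queries in constant worst-case time. Any sequence of
edge contractions, edge deletions and vertex deletions, mixed with $k$ edge
insertions, vertex insertions, pins and unpins, takes $O(n_0+k\log n_0)$ time. The
encoding is initialized in $O(n_0)$ time with $O(n_0)$ bits.
\end{theorem}

\begin{theorem}\label{thm:fast}
For $1\le K\le\log\log n_0$ there is a deterministic encoding of a graph $G\in\cC$
that uses $\cH(n)+O(n/K)+o(n)$ bits at all times and answers queries in constant
worst-case time. Inserting or deleting an edge or an isolated vertex, pinning and
unpinning take $O(1+K\log n/w)$ amortized time. The encoding is initialized in
$O(n_0)$ time with $O(n_0)$ bits.
\end{theorem}

Both space bounds include the working memory of the updates. Suitable choices of
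$K$ give the following.

\begin{corollary}
The updates of Theorem~\ref{thm:fast} can be supported
\begin{itemize}
\item in $O(1/\varepsilon)$ amortized time with $\cH(n)+\varepsilon n$ bits, for
every fixed $0<\varepsilon\le1$ and large $n_0$;
\item in $O(f(n_0))$ amortized time with $\cH(n)+o(n)$ bits, for every given $f\to\infty$;
\item in $O(1)$ amortized time with $\cH(n)+o(n)$ bits, if $w=\omega(\log n)$.
\end{itemize}
\end{corollary}

\section{Preliminaries}
\label{sec:pre}

We work in the word-RAM. The input is given by read-only adjacency arrays. Space
is the length of the used prefix of the memory, up to $O(1)$ words. We assume that
$n_0$ is large and set
\[
\lambda=\lceil\log n_0\rceil,\qquad \mu=\lceil\log\lambda\rceil,\qquad
\sigma=2^{\lceil\sqrt\mu\rceil},\qquad s=2\sigma^{15},\qquad L=\lambda^{91}.
\]
Every fixed power of $\mu$ is $o(\sigma)$, and every fixed power of $\sigma$ is
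$\lambda^{o(1)}$. The updates are divided into \emph{phases}. We let $M$ be the
value of $\max(n,\lceil\sqrt{n_0}\rceil)$ at the start of the current phase. This
value changes by at most a factor of two during a phase. For a vertex set $U$,
$N(U)$ is the set of its neighbors outside $U$, and $N[U]=U\cup N(U)$.

\textbf{Minor-closed classes.}
A graph in $\cC$ with $m$ vertices has $O(m)$ edges~\cite{Mader}. Hence it has
bounded degeneracy and an orientation with out-degree $O(1)$. In deterministic
$O(m)$ time one can find $O(m^{2/3})$ vertices whose removal leaves components of
at most $2m/3$ vertices~\cite{RW09}. Moreover $\cH(m)=O(m)$~\cite{BBK03}, and
$\cC$ is defined by finitely many excluded minors~\cite{RS04}.

\textbf{Pure sets and skeletons.}
Let $X\subseteq V(G)$. A nonempty union of components of $G-X$ is \emph{pure} if
these components all have the same neighborhood. The following bounds are standard.

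\begin{lemma}\label{lem:pure}
Let $G\in\cC$ and $X\subseteq V(G)$. Disjoint pure sets $U_1,\dots,U_j$ satisfy
$\sum_i|N(U_i)|=O(|X|+j)$. The components of $G-X$ have $O(|X|+1)$ distinct
neighborhoods.
\end{lemma}
\begin{proof}
Contracting one component of each $U_i$ and deleting all other components of $G-X$
gives a minor with $|X|+j$ vertices and at least $\sum_i|N(U_i)|$ edges. For the
second claim, start with $F=G[X]$ and scan the components. If the neighborhood of
the current one contains two vertices that are nonadjacent in $F$, join one such
pair. Then $F$ remains a minor of $G$, so this happens $O(|X|)$ times. Every other
neighborhood is a clique of the final $F$, which has $O(|X|+1)$ cliques by bounded
degeneracy.
\end{proof}

The \emph{$r$-grouping} of a sequence of disjoint pure sets of total size $m$ is
obtained as follows. Sort the sets stably by neighborhood. Within each
neighborhood class, unite those sets for which the total size of their
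predecessors in the class lies in the same interval $[ir,(i+1)r)$. By
Lemma~\ref{lem:pure}, the number of resulting pure sets and the total size of
their neighborhoods are $O(|X|+1+m/r)$. The maximum of $|N[U]|$ grows by at most $r$.

Given $Z\subseteq V(G)$ and a partition of the other vertices into sets that are
pure with respect to $Z$, called \emph{atoms}, the \emph{skeleton} is obtained by
replacing each atom $A$ by one node adjacent to $N(A)$. As in the proof above, it
is a minor of $G$.

\textbf{Separation.}
We need only a weak form of $r$-divisions. The proof combines the clustering idea
of Frederickson~\cite{Fre87} with a variant of the cloud partitions of~\cite{HKM}.

\begin{lemma}\label{lem:sep}
Let $G\in\cC$ have $m$ vertices and let $D\ge2$ be an integer. There is a set $X$
of $O(m/D)$ vertices such that $|N[C]|\le D^{15}$ for every component $C$ of $G-X$.
It can be found in $O(m+(m/D)\log m)$ time with $O(m+(m/D+D^3)\log m)$ bits.
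\end{lemma}
\begin{proof}
Put the $O(m/D)$ vertices of degree more than $D$ into $X$, and let $G'$ be the
rest of the graph. Suppose that the components of $G'$ with at least $D$ vertices
are partitioned into $q=O(m/D)$ connected \emph{clusters} of at most $2D^3$
vertices. Contract the clusters, and remove separators recursively until every
component consists of at most $D^9$ clusters. The subgraphs that are split and
have size in $[x,3x/2)$ are disjoint, so they contribute $O(q/x^{1/3})$ clusters.
In total $O(q/D^3)$ clusters are removed in $O(q\log m)$ time. We add their
$O(m/D)$ vertices to $X$. A component $C$ of $G-X$ now has at most $2D^{12}$
vertices, each of degree at most $D$, so $|N[C]|\le D^{15}$.

To find the clusters we keep $O(1)$ bits per vertex and per entry of the adjacency
arrays. The latter are located by select queries~\cite{Clark} on the degrees
written in unary. From each unmarked vertex of $G'$, run a breadth-first search
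among the unmarked vertices, stop once $D$ vertices are found, and mark the
vertices found. They form a \emph{seed} if there are $D$ of them, and a
\emph{remnant} otherwise. No two remnants are adjacent. In a second pass every seed
absorbs the adjacent remnants that are still free. This gives clusters of at most
$D+D^3$ vertices, and the remnants left over are small components of $G'$. We flag
the edges inside each seed, and later inside each cluster. A cluster $A$ can then
be traversed in time $O(\mathrm{vol}(A))$, where $\mathrm{vol}$ is the sum of the
degrees in $G$. We number the clusters by the ranks of their smallest vertices.

To find the edges between clusters, process the clusters by increasing volume.
From the current cluster $A$, traverse each adjacent, already processed cluster
$A'$ once to learn its number, using temporary marks to avoid repetitions. This
costs $O(\min(\mathrm{vol}(A),\mathrm{vol}(A')))$ per adjacent pair. Charging each
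pair to its tail in an orientation with out-degree $O(1)$ gives $O(m)$ in total.
\end{proof}

\textbf{Entropy.}
We need that the entropies of the atoms add up correctly for every class $\cC$.
The argument is in the spirit of He, Kao and Lu~\cite{HKL00}.

\begin{lemma}\label{lem:entropy}
The limit $\gamma=\lim_{m\to\infty}\cH(m)/m$ exists. Consequently, if $j=o(M)$ and
$k_1+\dots+k_j\le n+o(M)$, then $\sum_i\lceil\cH(k_i)\rceil\le\cH(n)+o(M)$.
\end{lemma}
\begin{proof}
Fix a large $\ell$, let $D=\lfloor\ell^{1/30}\rfloor$, and let $G\in\cC$ have
$m\ge\ell$ vertices. Lemma~\ref{lem:sep} and a $D$-grouping give a skeleton of size
$O(m/D)$ whose atoms satisfy $|N[A]|\le2\sqrt\ell$ and $\sum_A|N[A]|\le m+O(m/D)$.
Describe its isomorphism type with $O(m/D)$ bits, which fixes an order of its
nodes. In this order, pack the atoms greedily into groups with
$\sum|N[A]|\le\ell$. There are at most $(1+O(1/D))m/\ell+1$ groups. For each group
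take the sets $N[A]$ and all edges with an end in one of its atoms, and pad with
isolated vertices to exactly $\ell$ vertices. The result is isomorphic to a
subgraph of $G$, so $\lceil\cH(\ell)\rceil$ bits describe it. To recover $G$ it
suffices to mark the atoms and the group boundaries in the skeleton, to list the
$O(m/D+\ell)$ padding vertices, and to give for each skeleton edge $zA$ the
position of $z$ in the group of $A$. Hence
\[
\limsup_{m\to\infty}\frac{\cH(m)}m\le\frac{\cH(\ell)}\ell+O\Bigl(\frac{\log\ell}D\Bigr).
\]
Taking the limit inferior over $\ell$ proves convergence. The second claim follows
since for every $\varepsilon>0$ there is a $c$ with $\cH(k)\le(\gamma+\varepsilon)k+c$
for all $k$.
\end{proof}

\textbf{Dictionaries and memory.}
P\u{a}tra\c{s}cu and Thorup~\cite{PT14} maintain a set of $\lambda^{O(1)}$ keys of
$O(\lambda)$ bits in linear space, with deterministic constant time for insertion,
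deletion and predecessor search. By appending $O(\lambda)$ bits of data to each key
we obtain what we call a \emph{small dictionary}. Kowalik~\cite{Kow07} showed that
the algorithm of Brodal and Fagerberg~\cite{BrF99} maintains an orientation with
out-degree $O(\log\nu)$ of an initially edgeless $\nu$-vertex graph of bounded
arboricity in constant amortized time per edge insertion or deletion. For
$\nu\le n_0^{O(1)}$, store the outgoing edges of each vertex in a small dictionary.
This gives an \emph{edge dictionary} with constant worst-case lookup time, constant
amortized update time and $O(\lambda)$ bits per vertex and edge.

Objects of variable size are managed in the manner of Munro~\cite{Mun86}.

\begin{lemma}\label{lem:heap}
Strings of $\lambda^{O(1)}$ bits each and of total length $O(M)$ can be stored
with constant-time access and an overhead of $O(\lambda)$ bits per string
identifier plus $o(M)$ bits. Allocating or freeing $\ell$ bits takes $O(1+\ell/w)$
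amortized time.
\end{lemma}
\begin{proof}
There are $\lambda^{O(1)}$ possible lengths. The strings of one length, each with a
pointer to its directory entry, fill a prefix of a list of pages. A page is
$\lambda^2$ times as long as the longest string, and no string straddles two pages.
A freed string is overwritten by the last string of its length. The pages are
contiguous in memory and are addressed through a page table. A released page is
overwritten by the last page. A list releases a page only when it has two empty
ones, so the operations that emptied a page pay for this move.
\end{proof}

The directory and all other global arrays lie in a reserved area at the start of
the memory. Between phases we resize it, renumbering and shifting as needed, in
$O(M/\lambda)$ time.

\section{Table lookup and packed computation for small graphs}
\label{sec:table}

Call a string \emph{tiny} if it has $\sigma^{O(1)}$ bits. A function on tiny
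strings with tiny values that is computable in time $2^{\sigma^{O(1)}}$ can be
tabulated in $M^{o(1)}$ time and space. The same holds for its application to all
tiny strings in a block of $\sqrt\lambda$ bits. It can therefore be applied to a
list of total length $b$ in $O(1+b/\sqrt\lambda)$ time.

For each $k\le s$ we list one graph on $\{1,\dots,k\}$ for every isomorphism type
in $\cC$. The \emph{code} of a $k$-vertex graph is its index in this list and has
$\lceil\cH(k)\rceil$ bits. The numbers of its vertices in the listed graph are
their \emph{positions}. Encoding, decoding and all operations on such graphs used
below are tabulated by exhaustive search.

Pieces are too large for tables, and we use a second tool for them. A \emph{local
computation} is a deterministic PRAM algorithm on $m\le\lambda^{O(1)}$ items of
$O(\mu)$ bits that uses $O(m)$ processors, $O(m)$ cells of $O(\mu)$ bits and
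$\mu^{O(1)}$ steps. Sorting numbers or strings, prefix sums, list ranking, minimum
spanning forests, and rooting trees and finding their subtree sizes are local
computations~\cite{Jaja}. Hence so are renumbering, connected components,
$r$-groupings, extending a forest to a spanning forest, and orienting a graph in
$\cC$ with out-degree $O(1)$. The last is done by $O(\mu)$ rounds of removing all
vertices of small degree.

\begin{lemma}\label{lem:local}
On packed input and output, a local computation takes $O(1+m\mu^{O(1)}/\lambda)$
time and $\lambda^{O(1)}$ bits of working memory.
\end{lemma}
\begin{proof}
A multitape Turing machine simulates one PRAM step by $O(1)$ merge sorts and
scans, so it needs $m\mu^{O(1)}$ steps in total. We simulate this machine as
Hopcroft, Paul and Valiant do~\cite{HPV75}. A table indexed by the state and by the
cells within distance $\delta\lambda$ of the heads gives the effect of the next
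$\delta\lambda$ steps. For a small constant $\delta>0$ the table is built in
$O(n_0^{1/4})=o(M)$ time and bits.
\end{proof}

\begin{lemma}\label{lem:packedsep}
For a packed graph in $\cC$ with $m\le\lambda^{O(1)}$ vertices, a set $X$ as in
Lemma~\ref{lem:sep} can be found in $O(1+m\mu^{O(1)}/\lambda+m\mu/D)$ time.
\end{lemma}
\begin{proof}
The recursion on the graph of clusters takes $O(m\mu/D)$ time. It suffices to find
the clusters by a local computation, for which we use critical
vertices~\cite{GMT88}. Root a spanning forest of $G'$ and let
$f(v)=\lfloor\mathrm{size}(v)/D\rfloor$, where $\mathrm{size}(v)$ is the size of
the subtree of $v$. Call $v$ \emph{critical} if $f(v)\ge1$ and $f(v)>f(c)$ for all
children $c$. Cut the edge above each critical vertex.

For critical $v$, the value $f(v)$ is at least the sum of $f$ over its nearest
critical descendants, and it is larger if there is at most one. By induction the
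subtree of $v$ has at most $2f(v)-1$ critical vertices. So the trees with at least
$D$ vertices fall into $O(m/D)$ clusters. A connected set of noncritical vertices
with top vertex $u$ has fewer than $D$ vertices: either $f(u)=0$, or the set avoids
the subtree of a critical descendant $c$ with $f(c)=f(u)$. Thus a cluster has at
most $1+D^2$ vertices.
\end{proof}

\section{Succinct encoding of minor-free graphs}
\label{sec:static}

A \emph{piece} is a graph $P\in\cC$ with $\lambda^{O(1)}$ vertices and an
independent set of \emph{terminals}. The other vertices form its \emph{interior}.
Some vertices, including all terminals, are \emph{tagged} with an $O(\lambda)$-bit
name. We store $P$ by a skeleton in which all tagged vertices belong to $Z$ and all
atoms satisfy $|N[A]|\le s$. Let $P_A$ be the graph on $N[A]$ formed by the edges
with an end in $A$. The \emph{payload} of $P$ is the concatenation of the codes of
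the graphs $P_A$. The skeleton is stored as packed adjacency lists with $O(\mu)$
bits per entry. An atom $A$ records $|N[A]|$, an edge $zA$ records the position of
$z$ in $P_A$, and a tagged vertex records an index into the array of tags of $P$.

The order of the payload is determined as follows. We mark a spanning forest $\Phi$
of the skeleton minus the terminals, with one tree per component. Every node has a
cyclic order of its \emph{darts} (edge ends), into which we insert one dummy dart.
The successor of a dart of an edge of $\Phi$ is the dart that follows the opposite
dart of that edge. The successor of any other dart is the one that follows it at
its own node. The darts at the nodes of one tree form a single cycle. The dummy
darts on this cycle define a cyclic order of the atoms of the tree, which we call
its \emph{tour}. Adding an edge to $\Phi$ or removing one changes the successor of
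two darts, and hence the successor of at most two atoms in the tours. This is the
property behind Euler-tour trees~\cite{HK99}.

\begin{invariant}[tour invariant]\label{inv:tour}
\leavevmode
\begin{enumerate}
\item[a.] For each atom $A$ there is a plane tree $T_A\subseteq P_A$ that consists
of a spanning tree of one component of $P[A]$ and one edge from each $z\in N(A)$
to that component, such that the cyclic order of the edges at the node $A$ is the
order of the leaves $z$ around $T_A$.
\item[b.] In the payload, the atoms of each tree of $\Phi$ are consecutive and
follow its tour.
\end{enumerate}
\end{invariant}

\begin{lemma}\label{lem:piece}
A piece with $m$ vertices and $b$ tags, given as a packed edge list, can be brought
into this form with a skeleton of size $O(1+b+m/\sigma)$ in $O(1+b+m/s^2)$ time.
Any stored piece can be decoded within the same time.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:packedsep} with $D=s^3$. For each remaining component $C$, the
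graph $P_C$ is a tiny string after renumbering, and these graphs have $O(m)$
vertices in total. Apply Lemma~\ref{lem:sep} with $D=\sigma$ to all of them by
table lookup. Let $Z$ consist of the $O(m/\sigma)$ vertices chosen in the two steps
and the tagged vertices. Take as atoms the $\sigma$-grouping of the components of
$P-Z$. Then $|N[A]|\le\sigma^{15}+\sigma\le s$. Since atoms are pure, trees $T_A$
exist, and a table supplies codes, positions and cyclic orders. Local computations
find $\Phi$ and the tours and sort the codes. The time is
$O(1+b+m\mu/s^3+m\sigma^{O(1)}/\sqrt\lambda)$. Decoding needs only table lookups
and local computations.
\end{proof}

A \emph{division} of $G$ consists of a vertex set $X$, pieces with at most $L$
vertices each, and a list of \emph{explicit edges}. Every vertex outside $X$ lies
in the interior of exactly one piece. Terminals are copies of vertices of $X$ and
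are tagged with their names. Every edge is stored once, in a piece or explicitly.
Pinned vertices and ends of explicit edges are in $X$ or tagged. The
\emph{overhead} $\tau$ is the total number of vertices of $X$, pieces, tags and
explicit edges. The skeletons of the pieces, together with $X$ and the explicit
edges, form a skeleton of $G$, the \emph{global skeleton}.

\begin{invariant}[size invariant]\label{inv:size}
The global skeleton has $O(M/\sigma)$ nodes, and $\tau=O(M/\lambda)$.
\end{invariant}

Under this invariant the skeletons take $O(M\mu/\sigma)=o(M)$ bits and
$\sum_A|N[A]|\le n+O(M/\sigma)$. By Lemmas~\ref{lem:entropy} and~\ref{lem:heap}, a
division occupies
\begin{equation}\label{eq:space}
\cH(n)+o(M)+O(\tau\lambda)\quad\text{bits.}
\end{equation}
A division is \emph{standard} if the explicit edges are those of $G[X]$, the
interior of each piece is a pure set whose neighborhood is the set of terminals,
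only terminals and pinned vertices are tagged, and there are $O(M/\lambda^3)$
pieces and vertices in $X$. Then $\tau=O(M/\lambda^2)$ by Lemma~\ref{lem:pure}.

\begin{lemma}\label{lem:query}
In $O(M/(\lambda\mu))$ time and with $o(M)$ bits, a standard division can be
prepared for constant-time queries, including the previous neighbor and the
previous vertex. Labels are integers below $M\lambda^{O(1)}$.
\end{lemma}
\begin{proof}
A label is a vertex of $X$, a pair (piece, node), or a triple (piece, atom,
position). In each piece a local computation finds the degrees in $P$ of the
vertices of $Z$, the offsets of the codes, the opposite of each dart, and an
orientation of the skeleton with out-degree $O(1)$. The graph on $X$ and the
pieces, with the explicit edges and one edge per terminal, is itself a skeleton of
$G$. In $O(\tau)$ time we build its adjacency lists and such an orientation, and we
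add up the degrees of the vertices of $X$.

The orientations locate in constant time an explicit edge, the copy of a vertex in
a given piece, and an edge of a skeleton. The code of an atom $A$ and its adjacency
list form a tiny string, so a table answers all queries about $P_A$. This gives
adjacency and degrees. Neighbors are ordered by explicit edge or piece, then by
dart, then by position. Each terminal and each dart of an edge contributes at least
one neighbor, so moving to the next or previous one takes constant time. Vertices
are enumerated in the same way.
\end{proof}

\section{Rebuilding the encoding in place}
\label{sec:rebuild}

We now turn an arbitrary division into a standard one. The input includes a set $W$
of $O(M/\lambda^3)$ \emph{hubs}, which are tagged or in $X$ and must end up in $X$.
To \emph{promote} an interior vertex means to add it to $X$. It becomes a terminal,
and its edges to other terminals become explicit. To \emph{release} a vertex means
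to move it from $X$ to the interior of a piece. Labels that the caller asked to
have translated are treated as pinned.

The procedure has two modes. In \emph{full mode} it works on $G$: pieces are decoded
when a step reads them and encoded when it writes them. In \emph{quick mode} it
works on the global skeleton, and sizes are counted in nodes. In both modes the
graph it works on belongs to $\cC$. Since atoms are pure, a set of nodes that is
pure in the skeleton with respect to $X\subseteq Z$ is also pure in $G$.

\textbf{Step 1 (split).}
In each piece promote the hubs. Then split the piece into smaller pieces, called
\emph{fragments}. Each component of the interior that contains a tagged vertex
gives one fragment. The other components give one fragment per neighborhood. The
terminals of a fragment are the neighbors of its interior in the piece. By
Lemma~\ref{lem:pure}, applied to each piece, the overhead remains $O(\tau)$.

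Let $Q$ be the simple graph obtained by identifying the interior of each fragment
to one node. Its edges come from terminals and explicit edges, so it is built in
$O(\tau)$ time. The interior of a fragment is connected, or it is pure and meets no
explicit edge. Hence $Q$ is a minor of $G$.

\textbf{Step 2 (divide).}
Apply Lemma~\ref{lem:sep} to $Q$ with $D=L\lambda^5$, and let $Y$ be the result.
Let $X_1$ consist of $W$, of $X\cap Y$, and of all tagged vertices, terminals
included, of the fragments in $Y$. Then $|X_1\setminus W|\le L|Y|=O(M/\lambda^5)$.
A \emph{region} is a fragment in $Y$ or a component of $Q-(Y\cup X_1)$. We treat
the regions one at a time.

In a fragment of $Y$ we promote the tagged interior vertices. For any other region
we join its fragments, its vertices from $X$ and the explicit edges incident to it
into one piece, and release these vertices. The terminals of this piece lie in
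$X_1$, it contains all edges at its interior vertices, and it has at most
$L(L\lambda^5)^{15}=\lambda^{O(1)}$ vertices.

In both cases we apply Lemma~\ref{lem:packedsep} to the piece with $D=\lambda^6$
and promote the chosen interior vertices. In quick mode a chosen atom is first
replaced by its at most $s$ neighbors, which leaves it as a component of its own.
Finally we split the piece according to the $\lambda^3$-grouping of the components
of its interior. Over all regions, $O(sM/\lambda^6)$ vertices are chosen. By
Lemma~\ref{lem:pure} the overhead is $O(\tau+M/\lambda^3)$.

\textbf{Step 3 (collect).}
Now all explicit edges have both ends in $X$, all interiors are pure, and
\begin{equation}\label{eq:X}
W\subseteq X,\qquad |X\setminus W|=O(M/\lambda^5).
\end{equation}
Drop the tags that are no longer needed. Compute the $\lambda^3$-grouping of the
interiors by radix sorting the lists of terminals, and join the pieces of each
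group. There remain $O(|X|+M/\lambda^3)=O(M/\lambda^3)$ pieces, each with at most
$s(\lambda^{90}+2\lambda^3)\le L$ vertices. The division is standard.

In each step, the pieces that are handled together have polylogarithmic total size.
We replace their tags by local numbers using a scratch array, in constant time per
tag. Splitting and joining are then local computations. The input pieces are freed
as soon as their output is written. The work on $Q$ and the radix sort take
$O(\tau+M/\lambda^3)$ time and as many $O(\lambda)$-bit fields. So the bound
\eqref{eq:space} holds throughout.

\begin{lemma}\label{lem:full}
In full mode the procedure takes $O(M/s^2)$ time and stays within the
space~\eqref{eq:space}. It returns a standard division that satisfies~\eqref{eq:X}
and both invariants, with constants that do not accumulate over repeated rebuilds.
\end{lemma}
\begin{proof}
Each step reads and writes $O(M)$ vertices and $O(M/\lambda)$ pieces and tags. Sum
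the bounds of Lemmas~\ref{lem:local}, \ref{lem:packedsep} and~\ref{lem:piece}. The
final skeletons are computed afresh by Lemma~\ref{lem:piece} and have total size
$O(M/\sigma+M/\lambda^2)$.
\end{proof}

\begin{corollary}\label{cor:init}
A standard division of the input graph can be constructed deterministically in
$O(n_0)$ time with $O(n_0)$ bits.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:sep} with $D=\lambda^4$, and make the edges of $G[X]$
explicit. Read the components of $G-X$ in $O(\lambda)$ rounds of $O(n_0/\lambda)$
vertices and incident edges each. One round fits into $O(n_0)$ bits. By radix sort
we compute its $\lambda^4$-grouping and renumber each group, which
Lemma~\ref{lem:piece} then encodes as a piece. A round adds $O(n_0/\lambda^4)$ to
the overhead. We obtain a division, to which we apply Lemma~\ref{lem:full}.
\end{proof}

Quick mode absorbs a batch of updates. It relies on one more invariant.

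\begin{invariant}[hub invariant]\label{inv:hub}
The division satisfies~\eqref{eq:X}, $|W|=O(M/\lambda^3)$, and every vertex outside
$W$ has degree at most $2\lambda^3$.
\end{invariant}

\begin{lemma}\label{lem:quick}
Let a standard division of $G_0$ satisfy all three invariants. Let $G\in\cC$ arise
from $G_0$ by $t$ updates as in Theorem~\ref{thm:fast}, where
$\Omega(M/(\lambda\mu))\le t\le M/\lambda$. Add to $W$ the $g$ other vertices whose
degree in $G$ exceeds $2\lambda^3$, and suppose that still $|W|=O(M/\lambda^3)$.
Then a standard division of $G$ that satisfies Invariants~\ref{inv:tour}
and~\ref{inv:hub} can be computed in $O(t+g\lambda^3+M/w)$ time and
$\cH(n)+o(M)+O(t\lambda)$ bits. The global skeleton gains $O(st)$ nodes.
\end{lemma}
\begin{proof}
\emph{Applying the updates.}
New vertices are put into $X$, and inserted edges are made explicit. The other
changes are distributed to their pieces, or applied to $X$ and the explicit edges.
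When Step~1 reads a piece, it first \emph{opens} every atom that contains a vertex
involved in an update. This means that all vertices of the atom move to $Z$ and its
code is dropped. It then tags the vertices involved and carries out the deletions.
Opening takes one table lookup per atom and a local computation, and adds at most
$s$ nodes per atom. No edge at a remaining atom has changed, so we have a skeleton
of $G$, and the overhead is $O(t)$.

We open an atom $A$ so that the other atoms keep their cyclic order. A table finds
a tree $T_A$ as in Invariant~\ref{inv:tour}. Its edges inside $A$ join $\Phi$, and
the darts at its vertices in $A$ are ordered consistently with its embedding. At each
$z\in N(A)$, the edge of $T_A$ takes the place of the edge $zA$, and it joins
$\Phi$ exactly if $zA$ was in $\Phi$. A walk around $T_A$ meets these edges in the
same cyclic order as a walk around the node $A$, so the tour merely loses $A$.
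Every other component of $P[A]$ gets a spanning tree, which is attached by one edge
to a non-terminal in $N(A)$ if there is one. These trees contain no atoms and do
not affect the tours. Components of the interior that still contain an atom keep
their neighborhoods.

\emph{The skeleton.}
We run Steps~1--3 in quick mode. By Lemmas~\ref{lem:local} and~\ref{lem:packedsep},
everything except moving the payload takes time
\[
O\Bigl(t+\frac M\sigma\cdot\frac{\mu^{O(1)}}\lambda+\frac{M\mu}{\lambda^6}\Bigr)=O(t).
\]

Consider one step, after the atoms have been opened. Call a skeleton edge
\emph{changed} if it is removed from or added to the pieces, or if one of its ends
is promoted or released. We claim that the number $c$ of changed edges is
$O(t+g\lambda^3)$. There are $O(t)$ inserted, deleted and previously explicit
edges. Each new hub has at most $2\lambda^3$ edges from $G_0$. Hubs are never
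released. The remaining vertices of $G_0$ that are promoted or released are not
hubs. There are $O(M/\lambda^5)$ of them by~\eqref{eq:X}, which holds before and
after the rebuild, so they have $O(M/\lambda^2)=O(t)$ edges. The claim follows,
because the degree of a vertex in a skeleton is at most its degree in the graph.

We remove the changed edges from $\Phi$ and extend the rest to a spanning forest.
This adds and removes $O(c)$ forest edges. Darts that remain keep their cyclic
order, and new darts are inserted anywhere. Darts outside $\Phi$ do not influence
the tours, so only $O(c)$ atoms get a new successor. The edges at an atom never
change their order, so Invariant~\ref{inv:tour}.a is preserved.

\emph{The payload.}
We start each new tour at its atom that comes first in the concatenated input
payloads. We order the trees by these first atoms, and use this order also for the
grouping in Step~2. This restores Invariant~\ref{inv:tour}.b. A \emph{break} is a
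pair of atoms $A,A'$ that are consecutive in an input payload but not in an output
payload. Step~3 only concatenates payloads. For the other two steps we count the
breaks in three cases. Call an input tree \emph{affected} if it contains a tagged
vertex or meets a changed edge. There are $O(t+c)$ affected trees.
\begin{itemize}
\item $A$ and $A'$ lie in the same input tree. If $A'$ is still the successor of
$A$, then the new tour does not start at $A'$, since $A$ comes earlier, and there
is no break. So this case gives $O(c)$ breaks.
\item They lie in different trees, and one of these is affected. This gives at most
two breaks per affected tree.
\item They lie in different unaffected trees. Both trees keep their nodes, tours
and neighborhoods. The neighborhoods are equal, because the trees come from one
piece of a standard division or from one fragment. The two trees are also
consecutive in our order. They therefore remain consecutive in one output piece
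unless the grouping cuts between them. This happens at most once per output piece,
that is, $O(t)$ times.
\end{itemize}
Dropping the codes of opened atoms causes $O(t)$ further cuts. The output payloads
are thus concatenations of $O(t+c)$ substrings of the input payloads. A local
computation lists the offsets and lengths of these substrings. Their total length
is $O(M)$, so copying them and allocating the results takes $O(t+c+M/w)$ time.
\end{proof}

\section{Minor operations}
\label{sec:minor}

We now describe the structure that is used between rebuilds in
Theorem~\ref{thm:minor}. A \emph{terminal structure} maintains a graph with an
independent set of terminals. It answers queries in constant time and provides the
following updates.
\begin{itemize}
\item \textbf{Delete.} Remove an edge or an isolated vertex.
\item \textbf{Promote.} Turn a vertex into a terminal.
\item \textbf{Merge.} Identify two vertices that are adjacent or both terminals.
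The result is a terminal if one of them was.
\end{itemize}
Edges that come to join two terminals are removed and \emph{exported} to the caller.
An update also \emph{reports} the terminals whose degree may have changed. These
are its arguments and the ends of removed edges. The label of a terminal stays
fixed until it is merged or deleted, and every update translates a constant number
of given labels. All graphs that occur are subgraphs of $G$ as it is before or
after the current operation, so they belong to $\cC$.

A \emph{micro structure} is a terminal structure with at most $s$ vertices. It is a
tiny record that holds the number of vertices, the code, and the label and position
of each terminal. Non-terminals are addressed by position. By table lookup, an
update takes constant time plus constant time per export or report.

A \emph{composite structure} for a graph $P$ consists of a set $B$ of vertices that
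includes all terminals, the graph $F=P[B]$, and terminal structures called its
\emph{children}.

\begin{invariant}[copy invariant]\label{inv:copy}
Every vertex outside $B$ is a non-terminal of exactly one child, and every edge
outside $F$ lies in exactly one child. The terminals of a child are copies of
distinct vertices of $B$. No copy is isolated in its child, and no child is empty.
\end{invariant}

We keep $F$ in doubly linked adjacency lists and in an edge dictionary. Each
$x\in B$ stores its degree in $P$, a list of its copies with their degrees, and a
weight, initially $1$. For each child, two dictionaries translate between vertices
of $B$ and the labels of their copies. We also keep lists of the children and of
the terminals and non-terminals in $B$. A label is a vertex of $B$, or a child
together with a label in it.

Adjacency is decided in $F$ if both vertices are in $B$, and otherwise in the child
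that holds a vertex outside $B$. The neighbors of $x\in B$ are its neighbors in $F$
followed by those of its copies. All other queries are passed to one child. By
Invariant~\ref{inv:copy}, enumerations have no repetitions and no empty steps.

After each call to a child we translate the exported edges. Such an edge is
exported again if both ends are terminals, dropped if it is in $F$, and added to
$F$ otherwise. We then update the degrees of the reported copies and their
vertices, delete isolated copies, and discard the child if it is empty. The updates
work as follows.
\begin{itemize}
\item A deletion is carried out where the edge or vertex is stored.
\item To \emph{lift} a vertex $v\notin B$, add it to $B$ with weight $1$ and
promote it in its child.
\item To promote $v$, lift it if necessary, scan its edges in $F$, and export those
that lead to terminals.
\item To merge $u$ and $v$ when one of them is outside $B$, note that they are
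adjacent. We merge them in the child that stores their edge.
\item To merge $u,v\in B$, first delete the edge $uv$ if it exists. If exactly one
of them is a terminal, promote the other. Let $v$ have weight at most that of $u$.
Move the edges of $v$ in $F$ to $u$, dropping duplicates. Merge each copy of $v$
with the copy of $u$ in the same child if there is one, and otherwise reassign it
to $u$. Add the weights.
\item In a structure without terminals we also allow insertions. A new vertex is
added to $B$. A new edge is added to $F$ after lifting its ends.
\end{itemize}
Each of these operations restores Invariant~\ref{inv:copy}.

\begin{lemma}\label{lem:composite}
Let $b\ge2$ bound the number of children, copies and vertices of $B$ ever created,
including the initial ones, plus the number of inserted edges. A composite
structure uses $O(b)$ records. It makes $O(1)$ calls to children per update and
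$O(b)$ further calls. Its own running time is $O(b\log b)$ plus $O(1)$ per update
and per export or report of a child.
\end{lemma}
\begin{proof}
At all times $F$ has $O(b)$ edges and bounded arboricity. Each of the further calls
destroys a copy. When a copy is reassigned, the weight of its vertex at least
doubles, so there are $O(b\log b)$ reassignments. It remains to count the edges of
$F$ that are scanned or moved. The same edge can be deleted and exported again many
times, so we assign to each edge one of only $O(b)$ \emph{origins}. An initial or
inserted edge is its own origin.

Consider a child with initial graph $P^0$, and the $j$ terminals that it has
initially or gets by promotion. Call these its \emph{original terminals}. We assign
a connected vertex set of $P^0$, at first a singleton, to each original terminal
and each current non-terminal. Merging two non-terminals unites their sets, and a
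promoted vertex keeps its set. When two terminals are merged, the sets of their
original terminals are kept apart. When a non-terminal is merged with a terminal,
its set is added to one of that terminal's sets to which it is adjacent in $P^0$.
This is possible because, by induction, every edge of the child is witnessed by an
edge of $P^0$ between sets of its ends. The origin of an exported edge is a pair of
original terminals whose sets witness it. These sets are disjoint and only grow, so
the pairs form a minor of $P^0$ on $j$ vertices. Hence there are $O(j)$ of them.

An edge of $F$ joins the two current vertices that contain the ends of its origin.
As $F$ is simple, its edges have distinct origins at any moment. An end of an origin
turns into a terminal at most once, so promotions scan $O(b)$ edges. Whenever an
edge is moved, the weight at one end of its origin at least doubles. So there are
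$O(b\log b)$ moves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
A phase starts from a standard division with $W=\emptyset$, the first one from
Corollary~\ref{cor:init}. We turn each piece into a composite structure with $B=Z$
whose children are micro structures for the graphs $P_A$. Following~\cite{BF10,KM23},
we call it a \emph{mini structure}. The mini structures are the children of a
composite \emph{root} with $B=X$ and no terminals. This conversion is done piece by
piece and takes $O(M/\sigma)$ time. A vertex is pinned by lifting it in the root
and linking it to an array indexed by handles. A vertex is deleted by first
deleting its edges one at a time.

The phase ends when $M/2$ vertices have been removed by deletions or contractions,
or after $M/(\lambda\mu)$ insertions and pins. We then decode the mini structures
one at a time, with one table lookup per micro structure, and encode them by
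Lemma~\ref{lem:piece}. Mini structures never gain vertices. With the set $B$ of the
root as $X$ we thus have a division of overhead $O(M/(\lambda\mu))$, and
Lemma~\ref{lem:full} makes it standard. This takes $O(M/\sigma)$ time and,
by~\eqref{eq:space}, $\cH(n)+o(M)$ bits.

\emph{Space within a phase.}
The parameter of Lemma~\ref{lem:composite} is $b=O(M/(\lambda\mu))$ for the root,
and the parameters $b_i$ of the mini structures add up to $O(M/\sigma)$. A mini
structure has at most $L$ terminals, so the root can use small dictionaries. It
takes $O(b\lambda)=o(M)$ bits. Inside a mini structure, pointers have $O(\mu)$
bits. The $O(\mu)$ outgoing edges of a vertex in its edge dictionary form a tiny
string and are searched by table. Its fixed-size records are kept in arrays with
free lists and take $O(b_i\mu^2)$ bits, which is $o(M)$ in total.

The two dictionaries of a micro structure are tiny as well, and we append them to
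its record. A record with $k$ vertices and $j$ terminals then has
$\lceil\cH(k)\rceil+O((j+1)\mu)$ bits. There are $O(M/\sigma)$ records and
terminals, and the values $k$ add up to at most $n+O(M/\sigma)$. By
Lemma~\ref{lem:entropy} the records take $\cH(n)+o(M)$ bits. Each mini structure
keeps one array for each of the $\sigma^{O(1)}$ record lengths, with back pointers,
and fills a hole with the last record. An array of $\ell$ bits is allocated by
Lemma~\ref{lem:heap} with $\Theta(\ell/\mu+\lambda)$ spare bits. Since records have
at most $\lambda/\mu$ bits, it must be reallocated only after
$\Omega(1+\ell/\lambda)$ changes. This costs constant amortized time and
$O(M/\mu+M\sigma^{O(1)}/\lambda^2)=o(M)$ bits.

\emph{Time.}
Let a phase have $a$ updates, and let $e$ edges disappear in it by being deleted,
contracted or dropped as parallel. An edge is exported at most twice. Afterwards it
either disappears or lies in one of the graphs $F$ at the end of the phase. So there
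are $O(e+M/\sigma)$ exports. By Lemma~\ref{lem:composite} there are
$O(a+e+M/\sigma)$ calls, and hence as many reports. Including the conversions and
the rebuild, the phase takes time
\[
O\Bigl(a+e+b\lambda+\sum_ib_i\mu+M/\sigma\Bigr)=O(a+e+M/\mu).
\]
In a completed phase, the term $M/\mu$ amounts to $O(1)$ per removed vertex or
$O(\lambda)$ per insertion or pin. In the last phase, $M$ is $n_0$ or at most twice
its previous value. Over all phases, $a$ and $e$ add up to $O(n_0+k)$, because
every minor operation removes a vertex or an edge. The total is $O(n_0+k\lambda)$.
\end{proof}

\section{Towards constant update time}
\label{sec:fast}

Without contractions the division need not be modified between rebuilds. It is
enough to record the changes separately.

\begin{lemma}\label{lem:buffer}
Given a standard division of $G_0$ prepared by Lemma~\ref{lem:query}, a sequence of
$t\le M$ updates as in Theorem~\ref{thm:fast} can be processed in
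$O(t+M/\lambda^2)$ time with $O(t\lambda)+o(M)$ additional bits, while queries take
constant worst-case time.
\end{lemma}
\begin{proof}
View $G_0$ as a doubly linked list of vertices, each with a degree, a handle and a
doubly linked list of neighbors. Lemma~\ref{lem:query} reads any field of this
representation in constant time, and an update changes $O(1)$ fields. New vertices
get unused labels. We keep the changed fields in records for vertices and edges,
and read from the division only if there is no record.

To find the record of a vertex, split the $M\lambda^{O(1)}$ possible labels into
$\lceil M/\lambda^2\rceil$ intervals and keep a small dictionary for each. The
records of edges are kept in an edge dictionary, and their ends are given vertex
records. A deleted edge of $G_0$ is marked as deleted, while any other deleted edge
loses its record. Thus only edges of $G_0$ and of the current graph have records,
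and they form a graph of bounded arboricity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
We initialize by Corollary~\ref{cor:init}. A phase consists of $\Theta(M/s^2)$
updates, divided into batches of $t=\lfloor M/(K\lambda)\rfloor$ updates. At its
start we let $W$ be the set of the $O(M/\lambda^3)$ vertices of degree more than
$\lambda^3$. They lie in no atom, so they are in $X$ or can be found and tagged by
local computations. We apply Lemma~\ref{lem:full}, which costs $O(1)$ per update of
the phase and establishes the invariants. Each batch is served by
Lemmas~\ref{lem:query} and~\ref{lem:buffer} and is then absorbed by
Lemma~\ref{lem:quick}.

During the phase the global skeleton gains $O(s\cdot M/s^2)=O(M/\sigma)$ nodes, so
Invariant~\ref{inv:size} continues to hold. A vertex that becomes a hub has
received at least $\lambda^3$ edge insertions since the start of the phase, and it
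remains a hub until the phase ends or it is deleted. Hence $|W|=O(M/\lambda^3)$
throughout, and the terms $g\lambda^3$ in Lemma~\ref{lem:quick} amount to $O(1)$
per insertion. The remaining cost of a batch is $O(t+M/w)$, which is
$O(1+K\lambda/w)$ per update. The space is $\cH(n)+o(M)+O(t\lambda)$, and
$t\lambda\le M/K$.
\end{proof}

We close by showing that contractions cannot be added to Theorem~\ref{thm:fast} at
constant cost, whatever the space.

\begin{proposition}\label{prop:lower}
Let $\cC$ be the class of planar graphs and $w=\Theta(\log n_0)$. No deterministic
data structure with the operations of Theorem~\ref{thm:minor} processes every
sequence of $k$ updates and queries in $O(n_0+k)$ time.
\end{proposition}
\begin{proof}
Fredman and Saks~\cite{FS89} showed that, with cells of $O(\log p)$ bits, union-find
on $p$ elements needs $\Omega(p\,\alpha(p,p))$ probes for some sequence of $O(p)$
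operations. Here $\alpha$ is the inverse Ackermann function. As a cell-probe bound,
this holds for any fixed initial content of the memory.

Let $p=\lfloor n_0/(4\lambda^2)\rfloor$. Insert $p$ disjoint edges on new vertices
and pin all their ends. We represent each set by a star whose leaves are its
elements. A union inserts an edge between two centers and contracts it. A find
returns the handle of the only neighbor of a leaf. Run a hard sequence, delete the
stars, and repeat $\lambda^2$ times. These $O(n_0)$ operations take
$\Omega(n_0\,\alpha(p,p))$ time.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BB08} D.~K. Blandford and G.~E. Blelloch. Compact dictionaries for variable-length keys and data with applications. \emph{ACM Trans. Algorithms} 4(2), 2008.
\bibitem{BBK03} D.~K. Blandford, G.~E. Blelloch and I.~A. Kash. Compact representations of separable graphs. \emph{SODA}, 2003.
\bibitem{BF10} G.~E. Blelloch and A.~Farzan. Succinct representations of separable graphs. \emph{CPM}, 2010.
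\bibitem{BrF99} G.~S. Brodal and R.~Fagerberg. Dynamic representations of sparse graphs. \emph{WADS}, 1999.
\bibitem{CDS05} L.~Castelli Aleardi, O.~Devillers and G.~Schaeffer. Dynamic updates of succinct triangulations. \emph{CCCG}, 2005.
\bibitem{Clark} D.~Clark. \emph{Compact Pat Trees}. PhD thesis, University of Waterloo, 1996.
\bibitem{EKM25} M.~Elberfeld, F.~Kammer and J.~Meintrup. Space-efficient depth-first search via augmented succinct graph encodings. \emph{ISAAC}, 2025.
\bibitem{Fre87} G.~N. Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. \emph{SIAM J. Comput.} 16(6), 1987.
\bibitem{FS89} M.~L. Fredman and M.~E. Saks. The cell probe complexity of dynamic data structures. \emph{STOC}, 1989.
\bibitem{GHS23} T.~Gagie, M.~He and M.~St Denis. Dynamic compact planar embeddings. \emph{SPIRE}, 2023.
\bibitem{GMT88} H.~Gazit, G.~L. Miller and S.-H. Teng. Optimal tree contraction in the EREW model. In \emph{Concurrent Computations}, Plenum, 1988.
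\bibitem{HKM} N.~Hammer, F.~Kammer and J.~Meintrup. Space-efficient graph coarsening with applications to succinct planar encodings. arXiv:2205.06128.
\bibitem{HKL00} X.~He, M.-Y. Kao and H.-I Lu. A fast general methodology for information-theoretically optimal encodings of graphs. \emph{SIAM J. Comput.} 30(3), 2000.
\bibitem{HK99} M.~R. Henzinger and V.~King. Randomized fully dynamic graph algorithms with polylogarithmic time per operation. \emph{J. ACM} 46(4), 1999.
\bibitem{Holm17} J.~Holm, G.~F. Italiano, A.~Karczmarz, J.~{\L}\c{a}cki, E.~Rotenberg and P.~Sankowski. Contracting a planar graph efficiently. \emph{ESA}, 2017.
\bibitem{HPV75} J.~Hopcroft, W.~Paul and L.~Valiant. On time versus space and related problems. \emph{FOCS}, 1975.
\bibitem{Jaja} J.~J\'aJ\'a. \emph{An Introduction to Parallel Algorithms}. Addison-Wesley, 1992.
\bibitem{KM23} F.~Kammer and J.~Meintrup. Succinct planar encoding with minor operations. \emph{ISAAC}, 2023. arXiv:2301.10564.
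\bibitem{Kow07} {\L}.~Kowalik. Adjacency queries in dynamic sparse graphs. \emph{Inform. Process. Lett.} 102(5), 2007.
\bibitem{KK26} J.~Kuszmaul and W.~Kuszmaul. Dynamic and optimal function inversion in the small-time regime. arXiv:2609.20240, 2026.
\bibitem{Lu23} H.-I Lu. An optimal multiple-class encoding scheme for a graph of bounded Hadwiger number. arXiv:2307.01500, 2023.
\bibitem{Mader} W.~Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. \emph{Math. Ann.} 174, 1967.
\bibitem{Mei26} J.~Meintrup. Breadth-first search in succinct planar graphs. arXiv:2607.06221, 2026.
\bibitem{Mun86} J.~I. Munro. An implicit data structure supporting insertion, deletion, and search in $O(\log^2n)$ time. \emph{J. Comput. Syst. Sci.} 33(1), 1986.
\bibitem{PT14} M.~P\u{a}tra\c{s}cu and M.~Thorup. Dynamic integer sets with optimal rank, select, and predecessor search. \emph{FOCS}, 2014.
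\bibitem{RW09} B.~Reed and D.~R. Wood. A linear-time algorithm to find a separator in a graph excluding a minor. \emph{ACM Trans. Algorithms} 5(4), 2009.
\bibitem{RS04} N.~Robertson and P.~D. Seymour. Graph minors XX: Wagner's conjecture. \emph{J. Combin. Theory Ser. B} 92(2), 2004.
\end{thebibliography}

\end{document}
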